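\documentclass[a4paper,11pt,UKenglish]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\fo}{\textsf{FO}\xspace}
\newcommand{\mso}{\textsf{MSO}\xspace}
\newcommand{\cmso}{\textsf{CMSO}\xspace}
\newcommand{\Ff}{\mathbb{F}_2}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\reg}{\sqsubset}
\newcommand{\eps}{\varepsilon}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\call}{\mathsf{call}}
\DeclareMathOperator{\tp}{\mathsf{tp}}
\DeclareMathOperator{\vect}{\mathsf{vec}}
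\DeclareMathOperator{\rep}{\mathsf{rep}}
\DeclareMathOperator{\idx}{\mathsf{idx}}
\DeclareMathOperator{\col}{\mathsf{col}}
\DeclareMathOperator{\tww}{\mathsf{tww}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\phi}{\varphi}

\title{Transducing Linear Orderings of Arbitrary Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Geniet, Ghasemi, and Kanté [ICALP '26] ordered the tournaments of bounded linear clique-width by a first-order transduction,
  and asked which classes of tournaments can be ordered in which logics.
  We prove that one transduction in monadic second-order logic with counting modulo~2 (\textsf{CMSO}) orders \emph{all} tournaments.
  More generally, a hereditary class of binary structures can be ordered by a \textsf{CMSO} transduction
  if and only if it does not contain arbitrarily large structures on which every permutation is an automorphism.
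  As a consequence, \textsf{CMSO} and order-invariant \textsf{MSO} have the same expressive power on tournaments.
\end{abstract}
\maketitle

\section{Introduction}
Geniet, Ghasemi, and Kanté showed that path-like tournaments can be decomposed by first-order (\fo) formulas:
\begin{theorem}[\cite{GGK}]\label{thm:ggk}
  For every~$k$, there is an \fo transduction which, on any tournament of linear clique-width at most~$k$,
  produces a linear clique-decomposition of bounded width, and in particular a linear ordering of the vertices.
\end{theorem}
This belongs to a line of work on decompositions definable in monadic second-order logic (\mso).
Such decompositions were obtained for bounded tree-width by Bojańczyk and Pilipczuk~\cite{BP},
for bounded linear clique-width by Bojańczyk, Grohe, and Pilipczuk~\cite{BGP},
and recently for bounded clique-width by Siebertz~\cite{Siebertz}.

Most of the work in Theorem~\ref{thm:ggk} goes into defining the ordering.
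Its authors therefore ask for which classes of tournaments, and in which logics, a transduction can produce a linear ordering at all.
For undirected graphs, this is a classical problem studied by Courcelle~\cite{Courcelle} and by Blumensath and Courcelle~\cite{BC}.
For tournaments, the following is known.
\begin{enumerate}
  \item No \fo transduction orders the iterated lexicographic products of the directed triangle.
    This is an argument of Bojańczyk, reported in~\cite{GGK,GT}.
  \item A clique-decomposition of bounded width of a tournament yields an ordering~\cite{GGK}.
    By Siebertz's theorem, tournaments of clique-width at most~$k$ can thus be ordered by an \mso transduction depending on~$k$.
  \item If sets of \emph{edges} can be guessed, then it suffices to guess a Hamiltonian path.
    Throughout this paper, only sets of vertices are available.
\end{enumerate}
The proofs in~\cite{GGK,Siebertz} are inductions whose depth is bounded in terms of the width,
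and every level of the induction adds colours and quantifiers.
They give nothing when the width is unbounded.

We show that no width assumption is needed.
As in~\cite{GGK}, \cmso stands for \mso with counting modulo~2.
\begin{theorem}\label{thm:main}
  There is a \cmso transduction which produces a linear ordering of the vertices of every tournament.
\end{theorem}
In other words, there are one formula and one integer~$k$ such that every tournament has a $k$-colouring from which the formula defines a linear ordering.
A tournament is a choice function on pairs.
Hence, on any class of finite structures, a \cmso definable way of choosing between two elements already gives a definable linear ordering.

Our proof works for oriented graphs of bounded independence number.
This is enough to settle the ordering problem for all hereditary classes of binary structures.
Call a structure \emph{totally symmetric} if every permutation of its universe is an automorphism.
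Large totally symmetric structures are an evident obstruction, and there is no other.
\begin{theorem}\label{thm:hereditary}
  A hereditary class of finite binary structures can be ordered by a \cmso transduction
  if and only if its totally symmetric members have bounded size.
\end{theorem}

To prove Theorem~\ref{thm:main}, we order a set of vertices recursively, from orderings of some of its subsets.
The recursion has unbounded depth, which raises two difficulties.
\begin{itemize}
  \item A formula cannot in general follow a long descending sequence of sets.
    We arrange that at each step some of the discarded vertices form a \emph{register},
    in which any subset of the remaining vertices can be written.
    Edge directions tell the registers of different steps apart,
    so a whole branch of the recursion is described by a bounded number of sets.
  \item Each step consumes colours.
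    We show that all recursive calls can be made on sets so sparse that each of their vertices owns many others.
    The colours needed by the next step are stored on the latter, and the number of colours does not grow with the depth.
\end{itemize}
Neither Simon's factorisation theorem nor any width parameter is used.

Theorem~\ref{thm:main} has a consequence for expressive power.
A sentence that uses an auxiliary linear ordering is \emph{order-invariant} on a class if its truth on members of the class does not depend on the ordering chosen.
Ganzow and Rubin~\cite{GR} proved that on finite structures, order-invariant \mso is stronger than \mso with counting modulo all integers.
On tournaments the gap disappears.
\begin{theorem}\label{thm:invariant}
  A property of tournaments is definable in order-invariant \mso if and only if it is definable in \cmso.
  In particular, on tournaments, counting modulo any integer can be expressed by counting modulo~2.
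\end{theorem}

The ordering can also be required to reflect the structure of the tournament.
Geniet and Thomassé~\cite{GT} observe that a transduction producing orderings of small twin-width would be a natural route to their results on tournaments,
and that there is none in \fo.
In \cmso there is one.
This needs an additional argument, since \cmso transductions do not preserve bounded twin-width.
\begin{theorem}\label{thm:tww}
  There are a function~$f$ and a \cmso transduction which orders every tournament~$T$,
  such that all its outputs satisfy $\tww(T,<) \le f(\tww(T))$.
\end{theorem}

We end with the limits of these results.
Colours cannot be avoided in Theorem~\ref{thm:main}, as the directed triangle has non-trivial automorphisms,
and \cmso cannot be replaced by \fo, by Bojańczyk's example.
We do not know whether \fo with modular counting orders all tournaments, nor whether \mso without counting does.
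By Theorem~\ref{thm:main}, the latter holds if and only if the parity of a set of vertices is \mso definable in tournaments.
We also leave open whether Theorem~\ref{thm:hereditary} extends to relations of higher arity.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and proves two elementary encoding results.
Section~\ref{sec:registers} introduces registers, shows that recursion along them can be expressed in \cmso,
and defines the \emph{verifiers} with which we describe one step of a recursion.
Section~\ref{sec:main} builds this step and proves Theorem~\ref{thm:main}.
Theorems~\ref{thm:hereditary}, \ref{thm:invariant}, and~\ref{thm:tww} are derived in Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}
We write $[n] = \{1,\dots,n\}$. All structures are finite and non-empty.
A \emph{prefix} of a linearly ordered set is a downward closed subset, possibly empty.

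An \emph{oriented graph} is a loopless directed graph with at most one of the edges $u \to v$ and $v \to u$ for any $u,v$.
Until the end of Section~\ref{sec:main}, we fix an integer $d \ge 1$,
and $G = (V,E)$ denotes an oriented graph whose independent sets have size at most~$d$.
Tournaments are the case $d=1$.
Formulas and constants may depend on~$d$, but never on~$G$.

The \emph{type} $\tp(u,v)$ is~$+$ if $u \to v$, is~$-$ if $v \to u$, and is~$0$ otherwise.
A vertex $h \notin \{v,x\}$ \emph{separates}~$v$ from~$x$ if $\tp(h,v) \ne \tp(h,x)$.
A set is \emph{one-sided} for~$x$ if it does not contain both an in-neighbour and an out-neighbour of~$x$.

\subsection{Trees and modules}
A family of sets is \emph{laminar} if any two members are disjoint or nested.
A \emph{tree} on a set~$Z$ is a laminar family of non-empty subsets of~$Z$, called \emph{nodes}, which contains the \emph{root}~$Z$ and all singletons.
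Nodes that are not singletons are \emph{inner} nodes.
The \emph{children} of an inner node~$X$ are the maximal nodes strictly contained in it. They partition~$X$ into at least two parts.
A \emph{transversal} of~$X$ is a set consisting of one vertex from each child.

A \emph{module} of the induced subgraph~$G[Z]$ is a non-empty set $M \subseteq Z$ such that no vertex of $Z \setminus M$ separates two vertices of~$M$.
It is \emph{strong} if it is disjoint from or nested with every module.
The graph~$G[Z]$ is \emph{prime} if its only modules are~$Z$ and the singletons.
We use the modular decomposition theorem in the following form.
\begin{theorem}[see \cite{EHR}]\label{thm:modular}
  The strong modules of an oriented graph form a tree.
  Every transversal of an inner node induces an edgeless graph, a transitive tournament, or a prime graph.
\end{theorem}

\subsection{Counting logic and transductions}
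The logic \mso quantifies over vertices and sets of vertices, and \cmso adds a predicate stating that a set has even size.
Transitive closures of definable relations on \emph{vertices} are definable.
With parity, one can also express sums and spans of adjacency vectors over~$\Ff$, as done by Courcelle and Oum~\cite{CO}.

We need only one kind of transduction.
It is given by a \cmso formula $\phi(x,y,\alpha)$, where~$\alpha$ is a tuple of set variables.
On a structure~$S$, it outputs all expansions $(S,<)$ such that~$<$ is a linear ordering defined by~$\phi$ for some value of~$\alpha$.
In the terminology of~\cite{GGK}, this is a colouring, followed by a filtering and an interpretation.
The transduction \emph{orders} a class if it has an output on each member.

We say that an object is \emph{definable from} some sets and vertices if a fixed \cmso formula defines it with these as parameters.
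It is \emph{encodable} if a fixed \cmso formula defines it for \emph{some} choice of parameters.
We then speak of \emph{guessing} the parameters; nothing is claimed for wrong guesses.
A choice among boundedly many cases can always be guessed.

The next lemma assigns a vertex to each node of a tree.
The use of modular counting for this purpose comes from Campbell, Guillon, Kanté, Kim, and Köhler~\cite{CGKKK}. We include a proof for completeness.
\begin{lemma}\label{lem:rep}
  Let~$\Fc$ be a tree on~$Z$ which is definable from some parameters.
  From these and four more subsets of~$Z$, one can define a map $\rep : \Fc \to Z$ which satisfies $\rep(X) \in X$ and is injective on inner nodes.
\end{lemma}
\begin{proof}
  We first show that any choice of one child for each inner node is definable from two sets.
  Order the three non-zero elements of~$\Ff^2$, and assign one of them, $w(X)$, to each node~$X$, starting arbitrarily at the root.
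  If~$X$ has an odd number of children, give $w(X)$ to the chosen child, and one common other value to its siblings.
  If~$X$ has an even number of children, take the two values other than~$w(X)$, and give the smaller to the chosen child and the larger to its siblings.
  In both cases the values of the children sum to~$w(X)$.
  Thus $w(X) = \sum_{v \in X} w(\{v\})$, which is definable from two sets.
  Among the children whose value is not shared with a sibling, the chosen one has the smallest value.

  Now choose a first child and a different second child for each inner node~$X$.
  Let $\rep(X)$ be the vertex reached by moving to the second child of~$X$ and then to first children as long as possible, and let $\rep(\{v\}) = v$.
  This map is definable.
  It is injective on inner nodes, because the second child of~$X$ is the smallest node containing $\rep(X)$ that is not a first child.
\end{proof}

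\subsection{Example: encoding a one-sided sequence}
The following proposition illustrates these conventions, and will be used to read off the order of steps in a construction.
Its last argument adapts the use of indices modulo~5 in~\cite{GGK}.
\begin{proposition}\label{prop:thread}
  Let~$x$ be a vertex, and let $B_1,\dots,B_n$ be disjoint subsets of $V \setminus \{x\}$ whose union is one-sided for~$x$.
  Assume that for $j \ge i+2$, no vertex of~$B_i$ separates a vertex of~$B_j$ from~$x$.
  Write $\idx(v) = i$ for $v \in B_i$.
  Then the relation $\idx(u) \le \idx(v)$ is encodable.
\end{proposition}
\begin{proof}
  By symmetry, assume that no~$B_i$ contains an out-neighbour of~$x$.
  Call~$B_i$ \emph{exceptional} if it contains a non-neighbour of~$x$.
  Such a vertex has no neighbour in~$B_j$ for $j \ge i+2$.
  Picking one in each exceptional set whose index has a given parity therefore yields an independent set, so at most~$2d$ sets are exceptional.
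  For each of them we guess~$B_i$ and $B_1 \cup \dots \cup B_{i-1}$, which settles all comparisons involving~$B_i$.

  Discard the exceptional sets and the empty ones, and renumber the others.
  Now $u \to v$ whenever $\idx(v) \ge \idx(u)+2$.
  Guess the indices modulo~5, and write $u \ll v$ if $u \to v$ and $\idx(v) - \idx(u) \equiv \pm 2 \pmod 5$.
  This implies $\idx(v) \ge \idx(u)+2$, and it holds when $\idx(v) - \idx(u)$ is~2 or~3.
  Hence the transitive closure of~$\ll$ is exactly the relation $\idx(v) \ge \idx(u)+2$.
  Indices that differ by at most~1 are compared through their residues.
\end{proof}

\section{Registers and recursion}\label{sec:registers}
In general, \cmso cannot define the transitive closure of a definable relation on \emph{sets}.
This section gives a condition under which it can, and then sets up a way to describe recursive procedures.

\subsection{Frames, pointers, and registers}
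The basic situation is the following.
Take a vertex~$h$, a set~$L$ of in-neighbours of~$h$, and a set~$Y$ of out-neighbours of~$h$ whose adjacency vectors to~$L$ are linearly independent.
Any subset of~$Y$ is then the support of a linear form, and so can be written down inside~$L$.
Moreover, $h$ tells~$L$ apart from anything later written inside~$Y$.
The definitions below generalise this.

\begin{definition}
  A \emph{frame} for a non-empty set~$Y$ is a pair $(H,L)$ of non-empty sets, with $H,L,Y$ pairwise disjoint, such that for all $x \in Y$,
  \begin{enumerate}
    \item no vertex of~$H$ separates a vertex of~$Y$ from~$x$,
    \item every vertex of~$L$ is separated from~$x$ by some vertex of~$H$, and
    \item $H$ is one-sided for~$x$.
  \end{enumerate}
\end{definition}

For $u \in V$, let $\vect_L(u) \in \Ff^{L \times \{+,-,0\}}$ be the indicator vector of the set of pairs $(z,\tp(z,u))$ with $z \in L$.
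It is non-zero when $L \neq \emptyset$.
A linear form on this space is described by three subsets of~$L$.

A \emph{pointer} over a pair of sets $(L,N)$ is a triple $(f,R,B)$, where~$f$ is such a linear form and $R,B \subseteq N$.
It \emph{selects} a vertex~$u$ if
\begin{itemize}
  \item $f(\vect_L(u)) = 1$, or
  \item $\vect_L(u) - \vect_L(v)$ lies in the span of $\vect_L(B)$ for some $v \in R$.
\end{itemize}
The set of selected vertices is definable from~$L$ and the pointer.

\begin{definition}\label{def:register}
  A non-empty set $Y \subseteq Z$ is \emph{registered} in~$Z$, written $Y \reg Z$, if there are sets $H,L,N \subseteq Z$ and a pair $g = (g_1,g_2)$ of linear forms such that
  \begin{enumerate}
    \item $(H,L)$ is a frame for~$Y$,
    \item \label{item:test} $g \circ \vect_L$ is constant on~$Y$, and never takes that value on~$N$, and
    \item \label{item:capacity} for every $U \subseteq Y$, some pointer over $(L,N)$ selects all of~$U$ and nothing in $Y \setminus U$.
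  \end{enumerate}
  We call $(H,L,N,g)$ a \emph{register} for~$Y$.
\end{definition}

\begin{remark}\label{rmk:register}
  The relation~$\reg$ is definable.
  The sets $H,L,N$ are disjoint from~$Y$, so $Y \reg Z$ implies $|Y| < |Z|$.
  If $Y \reg Z$, then every non-empty subset of~$Y$ is registered in~$Z$.
  Finally, if $Y \subseteq Z$ has a frame $(H,L)$ inside~$Z$ and the vectors $\vect_L(u)$ for $u \in Y$ are linearly independent,
  then $Y \reg Z$, with $N = \emptyset$ and $g = 0$.
\end{remark}

\subsection{Following a descending sequence}
Fix an integer~$k$. A \emph{state} is a tuple $\sigma = (Z,U_1,\dots,U_k)$ of sets of vertices with $U_1,\dots,U_k \subseteq Z$. We call~$Z$ its \emph{domain}.

\begin{theorem}\label{thm:closure}
  Let~$\leadsto$ be a definable relation on states such that, whenever $\sigma \leadsto \sigma'$, the domain of~$\sigma'$ is registered in the domain of~$\sigma$.
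  Then the reflexive and transitive closure of~$\leadsto$ is definable.
\end{theorem}
\begin{proof}
  Consider states $\sigma_1,\dots,\sigma_n$ with domains $Z_n \reg \dots \reg Z_1$, where $Z_1 \reg Z_0$ for some set~$Z_0$.
  We show that this sequence is encodable:
  there are distinct vertices $y_1,\dots,y_n$ such that their ordering and the map $y_i \mapsto \sigma_i$ are encodable.

  Choose a register $(H_i,L_i,N_i,g^i)$ witnessing $Z_i \reg Z_{i-1}$ and a vertex $y_i \in H_i$ for each $i \in [n]$, as well as a vertex $x \in Z_n$.
  The sets $H_i,L_i,N_i$ lie in $Z_{i-1} \setminus Z_i$. In particular,
  \begin{equation}\label{eq:later}
    H_j \cup L_j \cup N_j \cup \{x\} \subseteq Z_i \qquad \text{for } i<j.
  \end{equation}
  Put the index~$i$ on the \emph{first side} if~$H_i$ contains no out-neighbour of~$x$, and on the \emph{second side} otherwise.
  We guess the set of vertices~$y_i$ of each side.

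  \begin{claim}\label{claim:pointers}
    The ordering of the~$y_i$ within each side is encodable.
    For any pointers~$p_i$ over $(L_i,N_i)$, the relation $\{(y_i,u) : p_i \text{ selects } u\}$ is encodable.
  \end{claim}
  \begin{proof}
    We treat the two sides separately, so let all indices range over one side.
    The union of the~$H_i$ is one-sided for~$x$.
    By~\eqref{eq:later}, no vertex of~$H_i$ separates a vertex of $H_j \cup L_j$ from~$x$ when $i<j$.
    Thus Proposition~\ref{prop:thread} encodes the ordering of the~$y_i$ and the map $y_i \mapsto H_i$.

    Guess the union of the~$L_i$.
    A vertex in it belongs to~$L_i$ exactly when~$i$ is the first index such that a vertex of~$H_i$ separates it from~$x$.
    This defines $y_i \mapsto L_i$.
    A family consisting of one subset of each~$L_i$ is now definable from its union.
    Hence any family of linear forms, one for each~$L_i$, is encodable, and so is $y_i \mapsto g^i$.

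    Guess the union of the~$N_i$.
    By~\eqref{eq:later} and condition~\eqref{item:test} of Definition~\ref{def:register}, a vertex~$v$ in it belongs to~$N_i$ exactly when~$i$ is the first index with
    $g^i(\vect_{L_i}(v)) \ne g^i(\vect_{L_i}(x))$.
    So families of subsets of the~$N_i$ are encodable too.
    Altogether, $y_i \mapsto (L_i,p_i)$ is encodable.
  \end{proof}

  \begin{claim}
    The ordering $y_1 < \dots < y_n$ is encodable.
  \end{claim}
  \begin{proof}
    We choose pointers $q_n,q_{n-1},\dots,q_1$ in this order, with~$q_i$ over $(L_i,N_i)$.
    Say that indices $i \neq j$ \emph{disagree} if exactly one of the statements `$q_i$ selects~$y_j$' and `$q_j$ selects~$y_i$' is true.
    When~$q_i$ is chosen, the pointers~$q_j$ for $j>i$ are known, and the vertices~$y_j$ for $j>i$ lie in~$Z_i$.
    By condition~\eqref{item:capacity}, we can make~$i$ disagree with all $j>i$ if~$i$ is on the first side, and with no $j>i$ if it is on the second.
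    Then, for~$i$ on the first side and~$j$ on the second, $i<j$ holds if and only if~$i$ and~$j$ disagree.
    We conclude by Claim~\ref{claim:pointers}.
  \end{proof}

  For $i<n$, choose a pointer~$p_i$ which selects, inside~$Z_i$, exactly~$Z_{i+1}$.
  Then~$Z_j$ is the set of vertices of~$Z_1$ selected by~$p_i$ for all $i<j$.
  After guessing~$Z_1$, the two claims thus encode $y_j \mapsto Z_j$.
  Each of the~$k$ other components of~$\sigma_j$ is the set of vertices of~$Z_j$ selected by a suitable pointer over $(L_j,N_j)$,
  so~$k$ more families of pointers encode $y_j \mapsto \sigma_j$.

  The closure is now defined as follows.
  Either $\sigma = \sigma'$, or there are parameters for which the above formulas define a non-empty linearly ordered set of vertices
  and an associated sequence $\sigma_1,\dots,\sigma_n$ with
  $\sigma \leadsto \sigma_1 \leadsto \dots \leadsto \sigma_n = \sigma'$.
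  This condition is checked by quantifying over consecutive vertices of the ordered set.
  It plainly implies that~$\sigma'$ is reachable from~$\sigma$, and we have just proved the converse.
\end{proof}

\subsection{Verifiers}
A linear ordering is determined by its prefixes, and our recursion will check that a given set is a prefix.
To describe one step of it, we use a predicate symbol~$Q$ on tuples of sets, which stands for the recursive calls.

A formula is \emph{universal in~$Q$} if it is equivalent to one of the form
\begin{equation}\label{eq:universal}
  \ok \ \land\ \forall \sigma'\, \big(\call(\sigma') \rightarrow Q(\sigma')\big),
\end{equation}
where $\ok$ and $\call$ are \cmso formulas without~$Q$, possibly with further free variables.
All \cmso formulas and all atoms $Q(\sigma)$ are universal in~$Q$.
Such formulas are closed under conjunction, universal quantification, and the operation $\Phi \mapsto (\psi \rightarrow \Phi)$ for~$\psi$ without~$Q$.
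Hence they are also closed under definable case distinctions, and under substituting definable sets for variables.

\begin{definition}
  A \emph{verifier of width~$m$} is a formula $\Phi(Z,P,\alpha,\gamma)$ universal in~$Q$, where~$\alpha$ and~$\gamma$ are $m$-tuples of set variables.
  It may have other free variables, called parameters.

  Fix~$G$, an interpretation of~$Q$, and values for the parameters.
  We say that~$\Phi$ \emph{orders} a non-empty set~$Z$ if there are a linear ordering of~$Z$ and a tuple~$\alpha$ of subsets of~$Z$, the \emph{key}, with the following property:
  a set $P \subseteq Z$ is a prefix if and only if $\Phi(Z,P,\alpha,\gamma)$ holds for some tuple~$\gamma$ of subsets of~$Z$, a \emph{certificate} for~$P$.

  If~$\alpha$ and~$\gamma$ instead range over subsets of some $Y \supseteq Z$, we say that~$\Phi$ orders~$Z$ \emph{with memory~$Y$}.
\end{definition}

The key is chosen once, whereas all certificates have to be considered.
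The following facts are used without mention.
The width can be increased by adding unused variables.
A parameter which is a vertex or a subset of~$Z$ can be moved into the key, increasing the width by one.
Some verifier of width~$k$ orders all sets of size at most~$k$, with a key listing their elements,
and some verifier of width~0 orders all sets that induce transitive tournaments.

\section{Transducing an ordering}\label{sec:main}
This section proves the following statement, of which Theorem~\ref{thm:main} is the case $d=1$.
\begin{theorem}\label{thm:oriented}
  For every~$d$, there is a \cmso transduction which orders the oriented graphs of independence number at most~$d$.
\end{theorem}
We give the induction in Section~\ref{subsec:induction}, assuming one lemma.
Sections~\ref{subsec:trees} to~\ref{subsec:rows} develop the constructions that enter its proof, which is completed in Section~\ref{subsec:step}.

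\subsection{Main induction}\label{subsec:induction}
If~$Q$ has arity $2m+2$, then the atom $Q(Z,P,\alpha,\gamma)$ is itself a verifier of width~$m$.
The step of our recursion is a verifier of the \emph{same} width.
\begin{lemma}\label{lem:step}
  There are an integer~$m$ and, for~$Q$ of arity $2m+2$, a verifier~$\Phi$ of width~$m$ without parameters, with the following property.
  For every~$G$, every interpretation of~$Q$, and every non-empty set~$Z$,
  if~$Q$ orders all sets $Y \reg Z$, then~$\Phi$ orders~$Z$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:oriented}]
  We consider states $\sigma = (Z,P,\alpha,\gamma)$, and write $\Phi(\sigma)$ in the form~\eqref{eq:universal}, with formulas $\ok(\sigma)$ and $\call(\sigma,\sigma')$.
  For states~$\sigma,\sigma'$ with domains $Z,Z'$, let $\sigma \leadsto \sigma'$ mean that $\call(\sigma,\sigma')$ holds and $Z' \reg Z$.
  Let $Q^*(\sigma)$ say that every state reachable from~$\sigma$, including~$\sigma$, satisfies~$\ok$.
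  By Theorem~\ref{thm:closure}, this is a \cmso formula.

  We prove by induction on~$|Z|$ that~$Q^*$ orders every non-empty set~$Z$.
  Interpret~$Q$ as~$Q^*$ on states whose domain is registered in~$Z$, and as true on all other tuples.
  By induction, $Q$ orders all $Y \reg Z$, so~$\Phi$ orders~$Z$.
  For a state~$\sigma$ with domain~$Z$, we have
  \[ \Phi(\sigma) \iff \ok(\sigma) \land \forall \sigma'\, \big(\sigma \leadsto \sigma' \rightarrow Q^*(\sigma')\big) \iff Q^*(\sigma). \]
  Hence~$Q^*$ orders~$Z$.

  In particular~$Q^*$ orders~$V$, with some key~$\alpha$.
  The corresponding ordering is defined by
  \[ x < y \iff \exists P\, \exists \gamma\ \big(Q^*(V,P,\alpha,\gamma) \land x \in P \land y \notin P\big). \qedhere \]
\end{proof}

In the rest of this section, the constants hidden in $O(1)$ never depend on the verifiers involved, on their widths, or on the arity of~$Q$.

\subsection{Ordering along a tree}\label{subsec:trees}
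To order the vertices of a definable tree, it is enough to order the children of each node.
\begin{lemma}\label{lem:tree}
  Let~$\Fc_{Z,r}$ be a family of sets definable from a set~$Z$ and a vertex~$r$,
  and let~$\Psi$ be a verifier of width~$m$ with parameters $Z,r,X$.
  There is a verifier of width $4m+O(1)$, without parameters, which orders every set~$Z$ with the following property:
  for some $r \in Z$, the family $\Fc_{Z,r}$ is a tree on~$Z$, and for each inner node~$X$, the verifier~$\Psi$ with parameters $Z,r,X$ orders all transversals of~$X$.
\end{lemma}
\begin{proof}
  The key contains~$r$ and the four sets defining the map $\rep$ of Lemma~\ref{lem:rep}.
  For an inner node~$X$, let~$T_X$ be the transversal formed by the representatives of its children.
  The verifier~$\Psi$ gives an ordering of~$T_X$, hence of the children of~$X$, with a key~$\alpha_X$.
  We compare two vertices of~$Z$ by comparing the children that contain them at the smallest node containing both.

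  An $m$-tuple of subsets of each~$T_X$ amounts to~$m$ bits for each non-root node~$X'$.
  We store these bits at $\rep(X')$.
  A vertex represents one singleton and at most one inner node, so~$2m$ subsets of~$Z$ suffice, and decoding is definable.
  In this way we add all the~$\alpha_X$ to the key.

  For $P \subseteq Z$, let~$A_X$ consist of the representatives of the children of~$X$ contained in~$P$, and~$B_X$ of those of the children meeting~$P$.
  We claim that~$P$ is a prefix if and only if, for each inner node~$X$,
  \begin{equation}\label{eq:local}
    A_X \text{ and } B_X \text{ are prefixes of } T_X, \quad\text{and}\quad |B_X \setminus A_X| \le 1.
  \end{equation}
  Necessity is clear.
  Conversely, suppose that $u<v$, $u \notin P$, and $v \in P$.
  Let~$X$ be the smallest node containing both, and let $u'<v'$ represent the children containing~$u$ and~$v$.
  Then $u' \notin A_X$ and $v' \in B_X$.
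  If both sets are prefixes, then $u',v' \in B_X \setminus A_X$, so~\eqref{eq:local} fails.

  The certificate uses~$4m$ sets to store certificates for all~$A_X$ and~$B_X$.
  The verifier quantifies universally over~$X$ and checks~\eqref{eq:local} with two instances of~$\Psi$.
\end{proof}

\subsection{A definable tree in prime graphs}\label{subsec:prime}
In a prime graph, one can isolate a vertex and then repeatedly split each part by its adjacency to outside vertices, until only singletons remain.
This partition refinement is classical in modular decomposition algorithms~\cite{EGMS},
and the resulting trees resemble the delayed decompositions of Bourneuf and Thomassé~\cite{BT}.
To make such a tree definable, we need to schedule the splits so that two independent parts of the refinement never have to be kept in step.

\begin{lemma}\label{lem:prime}
  Let $G[Z]$ be prime with $|Z| \ge 2$, and let $r \in Z$.
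  There is a tree on~$Z$, definable from~$Z$ and~$r$, such that
  \begin{enumerate}
    \item the root has at most four children, and
    \item every other inner node~$X$ has a frame $(H,L)$ inside~$Z$, definable from $Z,r,X$,
      such that $u,v \in X$ lie in the same child if and only if $\vect_L(u) = \vect_L(v)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  All vertices in this proof belong to~$Z$.
  Fix $x \ne r$, and write $h \Rightarrow v$ if~$h$ separates~$v$ from~$x$.
  Call a vertex $h \ne x$ \emph{lazy} if $x \to h$, and \emph{eager} otherwise.
  The \emph{search towards~$x$} is the following sequence of layers $L_0,L_1,\dots$
  Set $L_0 = \{r\}$. Given $K_t = L_0 \cup \dots \cup L_t$, let
  \begin{align*}
    W_t &= \{v \notin K_t : h \Rightarrow v \text{ for some } h \in K_t\}, \\
    E_t &= \{v \notin K_t : h \Rightarrow v \text{ for some eager } h \in K_t\}, \\
    X_t(x) &= Z \setminus (K_t \cup W_t).
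  \end{align*}
  Then set $L_{t+1} = E_t$ if $E_t \ne \emptyset$, and $L_{t+1} = W_t$ otherwise.
  The set $X_t(x)$ contains~$x$, and
  \begin{equation}\label{eq:refine}
    X_{t+1}(x) = \{v \in X_t(x) : \vect_{L_{t+1}}(v) = \vect_{L_{t+1}}(x)\}.
  \end{equation}
  The layers are non-empty until~$W_t$ becomes empty.
  At that point $X_t(x)$ is a module of $G[Z]$ avoiding~$r$, so it is~$\{x\}$.
  Hence each $v \ne x$ lies in a unique layer, whose index we call the \emph{time}~$t(v)$.

  \begin{claim}\label{claim:time}
    The relation $t(u) \le t(v)$ is encodable.
  \end{claim}
  \begin{proof}
    Call a time~$t$ \emph{initial} if $t=0$ or $E_{t-1} = \emptyset$, and call a vertex initial if its time is.
    The \emph{phase} $p(v)$ is the number of initial times in $[t(v)]$.

    Suppose that $h \Rightarrow v$.
    If~$h$ is eager, then~$v$ lies in $K_{t(h)} \cup E_{t(h)}$.
    For any~$h$, if $s>t(h)$ is initial, then~$v$ lies in $K_{s-1} \cup W_{s-1} = K_s$. Therefore
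    \begin{equation}\label{eq:delay}
      t(v) \le t(h)+1 \ \text{ if $h$ is eager,} \qquad p(v) \le p(h)+1 \ \text{ in all cases.}
    \end{equation}
    Proposition~\ref{prop:thread} thus applies to the eager vertices grouped by time, and to the lazy vertices grouped by phase.
    So we can compare the times of eager vertices, and the phases of lazy vertices.
    We also guess the set of initial vertices.

    An initial vertex $v \ne r$ satisfies $h \Rightarrow v$ for some lazy~$h$ of an earlier phase.
    By~\eqref{eq:delay},
    \[ p(v) = 1 + \min\{p(h) : h \text{ lazy},\ h \Rightarrow v\}. \]
    As~$r$ is the only initial vertex of phase~0, we can compare the phases of all initial vertices.

    A non-initial vertex~$v$ satisfies $h \Rightarrow v$ for some eager~$h$ of an earlier time.
    By~\eqref{eq:delay},
    \[ t(v) = 1 + \min\{t(h) : h \text{ eager},\ h \Rightarrow v\}. \]
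    Call a vertex~$h$ attaining this minimum a \emph{parent} of~$v$. This notion is definable, and $p(h) = p(v)$.
    Following parents from~$v$ leads to an eager initial vertex of the same phase.
    Consequently, among the eager initial vertices of time at most~$t(h)$, those of largest time have phase~$p(v)$.
    They are definable from~$v$, so we can compare the phases of all vertices.

    Within one phase, the initial vertices share the earliest time, and the others are compared through the times of their parents.
  \end{proof}

  A formula can guess the parameters of Claim~\ref{claim:time} and check that they define a total quasi-ordering of $Z \setminus \{x\}$
  whose first class is~$\{r\}$, and whose other classes follow from their predecessors by the rule of the search.
  Only the true sequence of layers passes this check.
  Hence the family of triples $(K_t,L_{t+1},X_t(x))$ is definable from $Z,r,x$.

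  If $y \in X_t(x)$, then $\tp(h,y) = \tp(h,x)$ for all $h \in K_t$.
  By induction on $s \le t$, the searches towards~$x$ and~$y$ then have the same sets $K_s$, $W_s$, $E_s$, and~$L_{s+1}$. In particular $X_t(y) = X_t(x)$.
  Thus for each~$t$ the sets $X_t(x)$ partition $Z \setminus \{r\}$, and these partitions get finer as~$t$ grows.
  Together with~$Z$ and~$\{r\}$, their parts form a tree definable from~$Z$ and~$r$.
  The children of the root are~$\{r\}$ and the at most three sets $X_0(x)$.

  Let~$X$ be another inner node, let $x \in X$, and take the largest~$t$ with $X = X_t(x)$.
  Let $L = L_{t+1}$.
  Let~$H$ be the set of eager vertices of~$K_t$ if $E_t \ne \emptyset$, and the set of lazy vertices of~$K_t$ otherwise.
  These sets are independent of the choice of~$x$, and $(H,L)$ is a frame for~$X$.
  By~\eqref{eq:refine}, the children of~$X$ are as required.
\end{proof}

\subsection{Ordering the rows of a matrix}\label{subsec:rows}
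If the columns of a matrix are ordered, its distinct rows can be ordered lexicographically.
However, describing one prefix of that ordering may require many prefixes of the ordering of columns, and a verifier can only check boundedly many.
We use another ordering, which needs only nine of them, at the price of further calls on some sets of rows.

Let $J \subseteq Y$ be non-empty sets, let $\eps : Y \times J \to \Ff$ be a matrix, and let $1 \le C \le |Y|$.
Given an ordering $z_1 < \dots < z_n$ of~$J$ and $0 \le t \le n$, write $u \equiv_t v$ if the rows of~$u$ and~$v$ agree on $J_t = \{z_1,\dots,z_t\}$.
The classes of all these equivalence relations form a laminar family.
A class is \emph{heavy} if it has at least~$C$ elements, and a \emph{block} is an inclusion-minimal heavy class.
Blocks are disjoint, and every heavy class contains one.

A \emph{sample} is a set~$S$ consisting of one vertex from each block. For $s \in S$, let
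\begin{itemize}
  \item $a(s)$ be the least $t \geq 1$ with $\eps(s,z_t) = 1$, or~$n$ if there is none,
  \item $b(s)$ be the least $t \ge 0$ such that~$s$ is the only vertex of~$S$ in its $\equiv_t$-class,
  \item $e(s) = \eps(s,z_{b(s)})$, or~$0$ if $b(s) = 0$.
\end{itemize}
The \emph{slices} of~$S$ are the classes of vertices with the same triple $(a,b,e)$.

\begin{lemma}\label{lem:rows}
  Fix integers $C,D \ge 1$, a formula defining~$\eps$ from parameters, and verifiers $\Psi_1,\Psi_2$ of widths $m_1,m_2$.
  There is a verifier of width
  \[ 9m_1 + 2\lceil m_2/C \rceil + O_{C,D}(1), \]
  whose parameters are~$J$ and those of $\eps,\Psi_1,\Psi_2$, which orders~$Y$ whenever
  \begin{enumerate}
    \item $|Y| \ge C$, and no row of~$\eps$ occurs more than~$D$ times,
    \item $\Psi_1$ orders~$J$ with memory~$Y$, and
    \item for the resulting ordering of~$J$, the verifier~$\Psi_2$ orders all slices of some sample~$S$.
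  \end{enumerate}
\end{lemma}
\begin{proof}
  \emph{The ordering.}
  Order~$S$ lexicographically by $(a,b,e)$, and inside each slice as given by~$\Psi_2$.
  For $u \in Y$, let $c(u)$ be the largest~$t$ such that the $\equiv_t$-class of~$u$ is heavy, and let $\mu(u)$ be the least vertex of~$S$ in that class.
  Vertices with the same pair $(c,\mu)$ lie in one $\equiv_c$-class.
  If $c<n$, they lie in at most two $\equiv_{c+1}$-classes, which are not heavy. If $c=n$, they have the same row.
  So there is a colouring $\col : Y \to [\max(2C,D)]$ for which the triples $(c(u),\mu(u),\col(u))$ are distinct.
  We order~$Y$ lexicographically by these triples.
  For any $0 \le t \le n$, any $s_0 \in S$, and any colour~$i$, the set
  \begin{equation}\label{eq:prefix}
    \{u \in Y : (c(u),\mu(u),\col(u)) \le_{\mathrm{lex}} (t,s_0,i)\}
  \end{equation}
  is a prefix, and every non-empty prefix has this form.

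  \emph{The key.}
  For $s \in S$, choose distinct vertices $s^1,\dots,s^C$ in the block of~$s$, and let $S^j = \{s^j : s \in S\}$.
  The block of~$s$ is a class with no other vertex of~$S$, so it is contained in the $\equiv_{b(s)}$-class of~$s$.
  By laminarity, the latter class meets no other block. Hence
  \begin{equation}\label{eq:owner}
    s^j \text{ is the only vertex of } S^j \text{ in the $\equiv_{b(s)}$-class of } s.
  \end{equation}
  We spread~$m_2$ bits belonging to~$s$ over $s^1,\dots,s^C$.
  An $m_2$-tuple of subsets of~$S$ is thereby stored in $\lceil m_2/C \rceil$ subsets of~$Y$.
  The slices are disjoint, so their keys combine into one such tuple.
  Our key consists of this stored tuple, the key of~$J$, the sets $S,S^1,\dots,S^C$, and the colouring~$\col$.

  \emph{The certificate.}
  The \emph{window} at~$t$ is the triple $(J_{t-1},J_t,J_{t+1})$, where $J_{-1} = \emptyset$ and $J_{n+1} = J$.
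  Whether three given prefixes of~$J$ form a window is definable.
  From the window at~$t$ and the key, we can define the relation~$\equiv_t$ and, if $t \ge 1$, the vertex~$z_t$.
  We can also tell whether each of $a(s)$, $b(s)$, and~$c(u)$ is less than, equal to, or greater than~$t$.

  Let~$S_0$ be the slice of~$s_0$.
  The certificate for the prefix~\eqref{eq:prefix} contains $s_0$, $i$, the windows at $t$, $a(s_0)$, and~$b(s_0)$,
  and the set~$U$ of vertices preceding~$s_0$ in~$S_0$.
  It also contains $\Psi_1$-certificates for the nine sets in the windows,
  and $\Psi_2$-certificates for~$U$ and $U \cup \{s_0\}$, the last two stored in $\lceil m_2/C \rceil$ sets each.
  Key and certificate fit within the claimed width.

  \emph{The verifier.}
  The empty set is accepted.
  For any other~$P$, the verifier is the conjunction of the following checks.
  \begin{enumerate}
    \item The nine sets are subsets of~$J$ accepted by~$\Psi_1$, and hence are prefixes.
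      They form three windows, we have $s_0 \in S$, and the last two windows are at $a(s_0)$ and~$b(s_0)$.
      Let~$t$ be the position of the first one.
    \item Given the first check, $S_0$ is definable.
      By~\eqref{eq:owner}, so are its key and the two stored certificates.
      We check that $U \subseteq S_0 \setminus \{s_0\}$, and that~$\Psi_2$ accepts~$U$ and $U \cup \{s_0\}$.
      This forces~$U$ to be the set of predecessors of~$s_0$ in~$S_0$.
    \item Given the first two checks, the set $S' = \{s \in S : s<s_0\}$ is definable.
      If $c(u) = t$, then $\mu(u) < s_0$ holds exactly when the $\equiv_t$-class of~$u$ meets~$S'$,
      and $\mu(u) \le s_0$ exactly when it meets $S' \cup \{s_0\}$.
      So the set~\eqref{eq:prefix} is definable, and we check that it equals~$P$.
  \end{enumerate}
  Whatever the certificate, an accepted set is a prefix, and each prefix has a certificate.
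\end{proof}

We apply Lemma~\ref{lem:rows} twice.
The first application handles the transversals in Lemma~\ref{lem:prime}.
Their vectors are distinct but need not be independent, so they may fail to be registered.
Their slices, however, are.
\begin{lemma}\label{lem:framed}
  For every verifier~$\Psi$ of width~$m$ without parameters, there is a verifier of width $11m+O(1)$, with one parameter~$L$, which orders a set $X \subseteq Z$ whenever
  \begin{enumerate}
    \item $X$ has a frame $(H,L)$ inside~$Z$ such that $\vect_L$ is injective on~$X$, and
    \item $\Psi$ orders all sets registered in~$Z$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Choose $J \subseteq X$ such that $\vect_L(J)$ is a basis of the span of $\vect_L(X)$.
  Let $\eps(u,z)$ be the coefficient of $\vect_L(z)$ when $\vect_L(u)$ is expressed in this basis.
  This matrix is definable from~$J$ and~$L$, and its rows are distinct and non-zero.
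  We apply Lemma~\ref{lem:rows} to~$X$ with $C=D=1$, using~$\Psi$ for both verifiers; for~$\Psi_1$, keys and certificates are first intersected with~$J$.
  The blocks are singletons, so the sample is~$X$.
  It remains to show that~$J$ and all slices are registered in~$Z$.
  For~$J$ and for slices of size one, this is Remark~\ref{rmk:register}.

  Let~$Y$ be a slice with triple $(a,b,e)$ and $|Y| \ge 2$. Then $b \ge 1$.
  The rows of~$Y$ are pairwise different on~$J_b$ and agree at~$z_b$, so they are pairwise different on~$J_{b-1}$.
  They all vanish on~$J_{a-1}$, hence $a<b$.
  For each $s \in Y$, the minimality of $b(s)$ gives a vertex $s' \in X \setminus \{s\}$ with $s' \equiv_{b-1} s$.
  Since $s' \not\equiv_b s$, we have $\eps(s',z_b) \ne e$. Let
  \[ B = \{z_b,\dots,z_n\} \qquad\text{and}\qquad N = B \cup \{s' : s \in Y\}. \]
  Extend the coordinate functions of~$z_a$ and~$z_b$ to linear forms~$g_1$ and~$g_2$ on the whole space.
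  The pair $(g_1,g_2)$ takes the value $(1,e)$ on the vectors of~$Y$.
  It never does on those of~$N$, because~$g_1$ vanishes on~$\vect_L(B)$ and $g_2(\vect_L(s')) \ne e$.

  For $u,v \in X$, the difference $\vect_L(u) - \vect_L(v)$ lies in the span of $\vect_L(B)$ if and only if $u \equiv_{b-1} v$.
  Given $U \subseteq Y$, the pointer $(0,\{s' : s \in U\},B)$ therefore selects $u \in Y$ exactly when $u \equiv_{b-1} s$ for some $s \in U$, that is, when $u \in U$.
  Thus $(H,L,N,(g_1,g_2))$ is a register for~$Y$.
\end{proof}

The second application \emph{reduces} the width of a verifier. It will pay for all the other steps.
\begin{lemma}\label{lem:compress}
  For every $C \ge 1$ and every verifier~$\Psi$ of width~$m$ without parameters,
  there is a verifier of width $11\lceil m/C \rceil + O_C(1)$, without parameters,
  which orders a non-empty set~$Y$ whenever~$\Psi$ orders all non-empty subsets of~$Y$.
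\end{lemma}
\begin{proof}
  By Ramsey's theorem, there is $D \ge C$, depending only on~$C$ and~$d$, such that any set of more than~$D$ vertices contains a transitive tournament on $2C+1$ vertices.
  Sets of size at most~$D$ are ordered directly, so assume $|Y| > D$.
  Let $\eps(u,z) = 1$ if $z \to u$, and $\eps(u,z) = 0$ otherwise.

  We choose vertices $z_1,z_2,\dots$ of~$Y$ greedily.
  If some $\equiv_t$-class has more than~$D$ elements, let~$z_{t+1}$ be the middle vertex of a transitive tournament on $2C+1$ of them.
  It splits this class into two heavy $\equiv_{t+1}$-classes, and so it differs from $z_1,\dots,z_t$.
  The process ends with a non-empty set $J = \{z_1,\dots,z_n\}$ over which no row occurs more than~$D$ times.

  Consider the blocks for this greedy ordering of~$J$.
  Choose disjoint sets $A_1,\dots,A_C$, each containing one vertex of every block.
  For each $t \in [n]$ and $j \in [C]$, both heavy classes created by the choice of~$z_t$ contain a block, and hence a vertex of~$A_j$.
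  The rows of these two vertices agree at $z_1,\dots,z_{t-1}$ and differ at~$z_t$.
  Their sums, for $t \in [n]$, form a triangular system, so the rows of each~$A_j$ span~$\Ff^J$.

  Associate with $W \subseteq Y$ the $C$-tuple of sets
  \[ \{z \in J : z \text{ has an odd number of out-neighbours in } W \cap A_j\}, \qquad j \in [C]. \]
  This map is definable from $J,A_1,\dots,A_C$, and we have shown that it is onto the $C$-tuples of subsets of~$J$.
  Substituting it for the key and certificate of~$\Psi$ gives a verifier~$\Psi_1$ of width $\lceil m/C \rceil$ which orders~$J$ with memory~$Y$.
  The ordering obtained need not be the greedy one, which plays no further role.

  Apply Lemma~\ref{lem:rows} with~$\Psi_1$ and $\Psi_2 = \Psi$.
  Slices are subsets of~$Y$, so~$\Psi$ orders them.
  Finally, move $J,A_1,\dots,A_C$ into the key.
\end{proof}

\subsection{Proof of Lemma \ref{lem:step}}\label{subsec:step}
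Let $C = 4000$, and let~$Q$ have arity $2m+2$, for an integer~$m$ fixed below.
Assume that~$Q$ orders all sets registered in~$Z$.
We build four verifiers, none of which depends on~$G$, on~$Z$, or on the interpretation of~$Q$.
\begin{enumerate}
  \item Non-empty subsets of registered sets are registered.
    Lemma~\ref{lem:compress} applied to~$Q$ thus gives a verifier~$\Phi_1$ of width $m_1 = 11\lceil m/C \rceil + O(1)$ which orders all sets registered in~$Z$.
  \item Lemma~\ref{lem:framed} applied to~$\Phi_1$ gives a verifier~$\Phi_2$ of width $m_2 = 11m_1 + O(1)$.
    With parameter~$L$, it orders every subset of~$Z$ that has a frame $(H,L)$ inside~$Z$ and on which $\vect_L$ is injective.
  \item Let $Z' \subseteq Z$ induce a prime graph on at least two vertices, and consider its tree from Lemma~\ref{lem:prime}.
    Transversals of the root have size at most four.
    Transversals of any other inner node are ordered by~$\Phi_2$, with the definable parameter~$L$ given by that lemma.
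    By Lemma~\ref{lem:tree}, a verifier~$\Phi_3$ of width $m_3 = 4m_2 + O(1)$ orders all such sets~$Z'$.
  \item The tree of strong modules of $G[Z]$ is definable from~$Z$.
    By Theorem~\ref{thm:modular}, each of its transversals has size at most~$d$, or is transitive, or is prime and hence ordered by~$\Phi_3$.
    This case distinction is definable.
    By Lemma~\ref{lem:tree}, a verifier~$\Phi_4$ of width $m_4 = 4m_3 + O(1)$, without parameters, orders~$Z$.
\end{enumerate}
Altogether $m_4 \le 1936 \lceil m/4000 \rceil + c$, where~$c$ depends only on~$d$.
We fix~$m$ large enough that this is at most~$m$, and take for~$\Phi$ the verifier~$\Phi_4$ padded to width~$m$.
This proves Lemma~\ref{lem:step}, and hence Theorems~\ref{thm:oriented} and~\ref{thm:main}. \qed

\section{Orderable classes and definable properties}\label{sec:applications}
We now derive the remaining theorems of the introduction.

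\subsection{Hereditary classes of binary structures}
A \emph{binary structure} is a relational structure over a finite signature whose symbols have arity at most two.
A class of such structures, all over the same signature, is \emph{hereditary} if it is closed under induced substructures.

\begin{proof}[Proof of Theorem~\ref{thm:hereditary}]
  Suppose that a formula with~$k$ set parameters orders the class~$\Cc$.
  In a totally symmetric structure with more than~$2^k$ elements, two elements belong to the same parameter sets.
  Exchanging them is an automorphism preserving the parameters, which is incompatible with a definable linear ordering.
  So~$\Cc$ contains no such structure.

  Conversely, suppose that the totally symmetric members of~$\Cc$ have fewer than~$n$ elements, where $n \ge 2$.
  Fix a linear ordering of the finitely many atomic types of ordered pairs.
  In a structure of~$\Cc$, put an edge $u \to v$ if the type of $(u,v)$ is smaller than that of $(v,u)$.
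  This defines an oriented graph without quantifiers.
  Within an independent set, $(u,v)$ and $(v,u)$ always have the same type.
  By Ramsey's theorem, a large enough independent set would contain~$n$ elements all of whose ordered pairs of distinct elements have the same type.
  They would induce a totally symmetric member of~$\Cc$.
  Hence the independence number is bounded on~$\Cc$, and we substitute the definition of the edges into the formula of Theorem~\ref{thm:oriented}.
\end{proof}

The same substitution gives a criterion valid for all classes of finite structures, hereditary or not, and of any arity.
Such a class is ordered by a \cmso transduction if and only if some \cmso formula with set parameters defines oriented graphs of bounded independence number on the universes of its members.

\subsection{Transducing twin-width orderings}
A \emph{binary search tree ordering} of a tournament is obtained by choosing a vertex~$p$,
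placing its in-neighbours before it and its out-neighbours after it, and ordering these two sets recursively in the same way.
The only fact we need about twin-width is the following result of Geniet and Thomassé.
\begin{theorem}[{\cite[Lemma~1.4]{GT}}]\label{thm:bst}
  There is a function~$f$ such that $\tww(T,<) \le f(\tww(T))$ for every tournament~$T$ and every binary search tree ordering~$<$ of~$T$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tww}]
  It suffices to define a binary search tree ordering from an arbitrary linear ordering~$<_0$, since Theorem~\ref{thm:main} provides the latter.
  A \emph{king} of a tournament is a vertex that reaches every other by a directed path of length at most two. Any vertex of maximum out-degree is a king.
  For a non-empty set~$X$, let $p(X)$ be the $<_0$-least king of $T[X]$.
  We use the binary search tree ordering that splits each set~$X$ at~$p(X)$.

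  Fix a vertex~$x$.
  Let $V(T) = X_1 \supset \dots \supset X_n$ be the sets containing~$x$ that occur in this recursion, and let $p_i = p(X_i)$, so that $p_n = x$.
  We claim that the sequence $p_1,\dots,p_{n-1}$ is encodable.
  Guess the set of its terms.
  For $i<j$ we have $\tp(p_i,p_j) = \tp(p_i,x)$.
  Hence the edges give the order among those terms that are in-neighbours of~$x$, and among those that are out-neighbours.

  Call $i \le n-2$ a \emph{turn} if $x \to p_i$ and $p_{i+1} \to x$.
  Then $p_{i+1} \to p_i$.
  As~$p_i$ is a king, there is $w_i \in X_i$ with $p_i \to w_i \to p_{i+1}$.
  Both~$p_i$ and~$p_{i+1}$ separate~$w_i$ from~$x$, and no earlier term does.
  So~$p_i$ and~$p_{i+1}$ are the first out-neighbour and the first in-neighbour of~$x$ in the sequence that separate~$w_i$ from~$x$.
  Guessing the set of all~$w_i$ thus defines the pairs $(p_i,p_{i+1})$ at turns.
  An out-neighbour~$p_j$ precedes an in-neighbour~$p_k$ if and only if there is a turn~$i$ with $j \le i$ and $i+1 \le k$. This proves the claim.

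  The set~$X_i$ consists of the vertices other than $p_1,\dots,p_{i-1}$ which none of these separates from~$x$.
  A formula can therefore guess the sequence and check that $p_i = p(X_i)$ for $i<n$ and $x = p(X_n)$.
  Only the true sequence passes, so the family of all sets occurring in the recursion is definable from~$<_0$.
  For $x \ne y$, let~$X$ be its smallest member containing both.
  Then~$x$ precedes~$y$ if and only if $x \to p(X)$ or $p(X) \to y$.
  We conclude by Theorem~\ref{thm:bst}.
\end{proof}

\subsection{Application to order-invariant properties}
\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
  Let $\phi(x,y,\alpha)$ be the formula of Theorem~\ref{thm:main}, and let~$\psi$ be an \mso sentence over $\{E,<\}$ which is order-invariant on tournaments.
  Consider the \cmso sentence stating that, for some~$\alpha$, the formula~$\phi$ defines a linear ordering and~$\psi$ holds with~$\phi$ in place of~$<$.
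  Every tournament has such an ordering, and the truth of~$\psi$ is the same for all of them. So this sentence defines the same property as~$\psi$.

  Conversely, given a linear ordering and a fixed integer~$q$, an \mso formula can test whether~$q$ divides~$|X|$ by colouring the elements of~$X$ cyclically.
  The outcome does not depend on the ordering.
  Hence every sentence of \mso with counting modulo any integers is equivalent to an order-invariant \mso sentence, and thus, on tournaments, to a \cmso sentence.
\end{proof}

\end{document}
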